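# Permutation-invariant matrix Lévy processes without moments: convergence criteria and a Lévy–Khintchine equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gabriel proved that matrix Lévy processes which are invariant under conjugation by the symmetric group converge in large dimension when all the moments of their generators, indexed by partitions, exist and converge. We remove every moment assumption and obtain necessary and sufficient conditions. An additive process converges, in a sense which controls the singular values of all polynomials in the process, if and only if its truncated generator converges. The same holds for multiplicative processes and limits without infinite jumps. There the generator must in general be read on a mesoscopic time step, as an example shows. When the limit is deterministic, its spectrum is computed from a fixed point equation for a scalar infinitely divisible random variable. For unitarily or orthogonally invariant Hermitian processes, with jumps of any rank, the criterion reduces to the convergence of a free Lévy pair.

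*Keywords:* random matrices, Lévy processes, permutation invariance, heavy tails, traffics.

## 1. Introduction

In dimension one, Lévy processes converge if and only if their characteristics converge, and moments play no role. This article proves the analogous statement for permutation-invariant matrices whose size tends to infinity.

### 1.1. A short account of earlier results

A random matrix, or a process, is *invariant* if conjugation by permutation matrices preserves its law. An additive Lévy process starts at $0$ and has independent stationary increments $X_{t+u}-X_t$. A multiplicative one starts at $I$, takes values in $GL_N(\mathbb C)$, and has independent stationary increments $X_{t+u}X_t^{-1}$. The general convergence theorem for these processes uses the moments $m_T$ recalled in Section 1.3.

**Theorem 1.1** ([Gab, Theorem 6.1]). *Let $X^N$ be invariant Lévy processes, all additive or all multiplicative, whose entries have moments of all orders. Suppose that $\frac{d}{dt}|_{t=0}\,\mathbb E\,m_T(X^N_t)$ converges for every test graph $T$. Then all joint moments of $(X^N_t)_{t\ge0}$ converge, and the increments of the limit are $\mathcal P$-free. Under a condensation condition on the generator, the limiting moments factorize.*

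This excludes heavy tails, and it gives weak convergence of spectra only when a moment problem is determinate. Results without moments are known for particular families:

- unitarily invariant models with jumps of rank one [BG, CD, PPR], and their counterparts on the unitary group [Ceb];
- rank one jumps along exchangeable vectors [BGCD];
- matrices with independent entries [BAG, BCC, Jung], and their Laplacians [CO].

For a *fixed* number of independent invariant matrices, one has traffic independence [Male] and freeness over the diagonal [ACDGM], with rates in [Imb]. These results assume bounds on norms or on graph sums. We know of no earlier moment-free criterion for a general invariant Lévy process, even a unitarily invariant one.

### 1.2. Plan of the article

Section 2 introduces *convergence in truncated distribution*. It uses only bounded functions of the matrices and graphs without bridges. It implies the convergence in law of the empirical singular value distribution of every $*$-polynomial. Section 3 proves a limit theorem for triangular arrays, which Section 4 applies to Lévy processes.

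**Result 1.** *Invariant additive Lévy processes converge at all times if and only if their truncated generators, compressed to the orthogonal complement of the constant vector, converge. No other hypothesis is needed. The limit is deterministic if and only if the generator condenses (Theorem 4.1).*

**Result 2.** *Invariant multiplicative Lévy processes converge to a limit without infinite jumps if and only if a finite-difference generator converges and they stay near $I$ during one time step. For unitary processes this covers every limit which is continuous at time $0$. The generator itself can be used when the process fixes the constant vector or is invariant under signs, but not in general (Theorem 4.2 and Remark 4.1).*

Section 5 computes the deterministic limits.

**Result 3.** *The limiting spectrum of a Hermitian or unitary process is given by an equation of Lévy–Khintchine type, which has a unique solution (Theorem 5.1).*

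**Result 4.** *For unitarily or orthogonally invariant Hermitian processes, the eigenvalue distributions have deterministic limits if and only if the generator condenses and an explicit Lévy pair converges (Theorem 5.2).*

Theorem 1.1 also treats graphs with bridges, and we do not. A perturbation of rank one can change their moments arbitrarily, so they do not survive truncation.

Several tools are borrowed. The expansion over graphs of coloured components comes from [Male], and its combination with the bound of [MS] from [ACDGM]. The passage from sums to products by a stochastic exponential appears in [Ceb]. Section 5 uses the local method of [BL, BCC]. The main new estimates are Lemma 2.2, which lets the number of summands grow arbitrarily fast, and Lemma 3.1, which bounds the generator in terms of the process.

### 1.3. Notation and test graphs

The size $N\ge2$ tends to infinity along an arbitrary sequence. We write $\mathrm{tr}=N^{-1}\mathrm{Tr}$, $\mathrm{rk}=N^{-1}\mathrm{rank}$, $\|A\|_p=(\mathrm{tr}|A|^p)^{1/p}$, and $\|A\|$ for the operator norm. For a random matrix, $|||A|||_p=(\mathbb E\|A\|_p^p)^{1/p}$. Let $e=N^{-1/2}(1,\dots,1)^t$ and $P=I-ee^*$.

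Put $\hat A=\begin{pmatrix}0&A\\A^*&0\end{pmatrix}$. For an odd function $f$, let $f\langle A\rangle$ be the upper right block of $f(\hat A)$. Fix a smooth even function $h:\mathbb R\to[0,1]$, equal to $1$ on $[-1,1]$ and to $0$ outside $[-2,2]$. For an integer $K\geq 1$, the *truncation* of $A$ is
$$[A]_K=f_K\langle A\rangle,\qquad f_K(x)=x\,h(x/K).$$
Its norm is at most $2K$. We also set
$$d(A,B)=\mathrm{tr}\min(|A-B|,1)=\min_R\big(\mathrm{rk}\,R+\|A-B-R\|_1\big),$$
$$s(A)=\mathrm{tr}\min(|A|^2,1),\qquad \mathsf t_K(A)=\mathrm{tr}\min\big((2|A|/K-1)_+,1\big).$$
Thus $d$ is a distance, and $\mathsf t_K$ is a continuous count of the singular values above $K$. By interlacing and Mirsky's inequality, $s$ and $\mathsf t_K$ are $2$-Lipschitz for $d$. We have $s(A)\le d(A,0)\le s(A)^{1/2}$ and
$$\mathrm{rk}(A-[A]_K)\le\mathsf t_K(A)\le s(A/K),\qquad \|[A]_K\|_2^2+\|[A]_K-[A]_1\|_1\le C_K\,s(A).\tag{1.1}$$
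Removing the singular values of $B$ above $K$, or those of $B-I$ above $1/2$, gives
$$d(AB,0)\le K\,d(A,0)+\mathsf t_K(B),\qquad d(AB^{-1},I)\le 2d(A,B)+2d(B,I).\tag{1.2}$$

A *test graph* $T$ is a finite directed multigraph with loops allowed and no isolated vertex. Each edge $f$ is labelled by a matrix $A_f$, which belongs to a given family $\mathbf A$ or is the adjoint of one of its members. Let $c(T)$ be the number of components, and set
$$\mathrm{Tr}_T(\mathbf A)=\sum_{\phi:V(T)\to\{1,\dots,N\}}\ \prod_{f=(v,w)}(A_f)_{\phi(v)\phi(w)},\qquad m_T=N^{-c(T)}\,\mathrm{Tr}_T .$$
These are the moments $m_p$ of [Gab], the vertices being the blocks of $p$. Restricting the sum to injective $\phi$ defines $\mathrm{Tr}^0_T$ and $m^0_T$. If $T^\pi$ is the quotient of $T$ by a partition $\pi$ of its vertices, and $\mu$ is the Möbius function, then
$$\mathrm{Tr}_T=\sum_\pi\mathrm{Tr}^0_{T^\pi},\qquad \mathrm{Tr}^0_T=\sum_\pi\mu(\pi)\,\mathrm{Tr}_{T^\pi}.\tag{1.3}$$
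A graph is *bridgeless* if every edge lies on a cycle, orientations being ignored. Quotients, subdivisions and contractions of bridgeless graphs are bridgeless.

## 2. Truncated distributions and freeness

### 2.1. Bounds on graph sums

Contracting the two-edge-connected components of a connected graph $T$ produces a tree. Let $\ell$ be its number of leaves, with $\ell=0$ for a point, and put $\mathfrak r(T)=\max(1,\ell/2)$. Extend $\mathfrak r$ additively over components. Identifying two vertices contracts a path in one tree or glues two trees at a point, so $\mathfrak r(T^\pi)\le\mathfrak r(T)$.

**Theorem 2.1** ([MS, Theorem 6]). $|\mathrm{Tr}_T(\mathbf A)|\le N^{\mathfrak r(T)}\prod_f\|A_f\|$.

**Lemma 2.1.** *If $T$ is bridgeless and $\sum_f1/p_f\le1$, then $|m_T(\mathbf A)|\le\prod_f\|A_f\|_{p_f}$.*

*Proof.* We may assume that $T$ is connected. By multilinear complex interpolation, it suffices to treat one exponent $p_f=1$, the others being infinite. By the singular value decomposition we may take $A_f=uv^*$ with unit vectors $u,v$.

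Replace $f$ by two pendant edges labelled $ue^*$ and $ev^*$. This multiplies the sum by $N$. Every bridge of the new graph separates the two new vertices, so its tree is a path and $\mathfrak r=1$. Theorem 2.1 gives $|\mathrm{Tr}_T|\le\prod_{g\ne f}\|A_g\|$. This is the claim, since $\|A_f\|_1=1/N$. ∎

**Lemma 2.2.** *Let $\|Y\|\le K$ and $\varsigma=\max(\|Y\|_2,\|Ye\|,\|Y^*e\|)$. If $S$ is any test graph with $k\ge2$ edges labelled by $Y$ or $Y^*$, then*
$$|\mathrm{Tr}_S(Y)|\le N^{\mathfrak r(S)}K^{k-2}\varsigma^2 .$$

*Proof.* Since $\varsigma\le K$, it is enough to improve Theorem 2.1 by a factor $\varsigma/K$ for a component with one edge, and by $(\varsigma/K)^2$ for a larger component. For a bridgeless component this is Lemma 2.1. A single edge which is not a loop contributes at most $N\varsigma$.

In the remaining case the tree of the component has two leaves, and each of them gives one factor.

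- Suppose the leaf is a vertex of degree one. The label $A$ of its edge can be replaced by $Aee^*$ or $ee^*A$, whose norm is at most $\varsigma$.
- Suppose the leaf has $l\ge1$ edges and meets its bridge at the vertex $o$. Summing over its other vertices gives a vector $v$ indexed by $\phi(o)$. Then $\|v\|^2$ is the sum attached to the bridgeless graph obtained by gluing the leaf to its conjugate at $o$. Hence $\|v\|^2\le N\varsigma^2K^{2l-2}$ by Lemma 2.1. Replace the leaf by a pendant edge labelled $N^{-1/2}ve^*$, whose norm is at most $\varsigma K^{l-1}$.

The two replacements involve different edges and change neither the sum nor $\mathfrak r$. Apply Theorem 2.1. ∎

### 2.2. Convergence in truncated distribution

**Definition 2.1.** A sequence of random matrices $A^N$ is *tight* if $\lim_K\limsup_N\mathbb E\,\mathsf t_K(A^N)=0$. A family $\mathbf A^N$ *converges in truncated distribution* if its members are tight and $\mathbb E\,m_T([\mathbf A^N]_K)$ converges for all $K$ and all bridgeless $T$. The limit is *deterministic* if the variables $m_T([\mathbf A^N]_K)$ converge in probability to constants.

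From now on we just say that the family *converges*. Products and conjugates of the bounded variables $m_T([\mathbf A]_K)$ are of the same form, so these variables converge jointly in law. Taking cycles, we see that empirical singular value distributions converge in law. So do the empirical eigenvalue distributions of Hermitian or unitary members.

**Lemma 2.3.**

1. *For bridgeless $T$, the map $\mathbf A\mapsto m_T([\mathbf A]_K)$ is Lipschitz for $d$, uniformly in $N$. Hence a family converges if it can be approximated arbitrarily well, for $\limsup_N\mathbb E\,d$, by convergent families.*
2. *If $\mathbb E\,m_T(\mathbf A)$ converges for all bridgeless $T$, and $\sup_N\mathbb E\,\mathrm{tr}\exp|A_i|<\infty$ for each $i$, then $\mathbf A$ converges.*
3. *If $\mathbf A$ converges, so does the family of all $*$-polynomials in $\mathbf A$.*

*In 1 and 3, deterministic limits give deterministic limits. In 2, the limit is deterministic if the limiting moments factorize over components.*

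*Proof.* 1. The Cayley transform $\zeta(A)=(\hat A-i)(\hat A+i)^{-1}$ satisfies $\|\zeta(A)-\zeta(B)\|_1\le C\,d(A,B)$ by the resolvent identity. Since $f_K$ is smooth with compact support, $f_K(\hat A)=\sum_ja_j\zeta(A)^j$ with $\sum|ja_j|<\infty$. So $\|[A]_K-[B]_K\|_1\le C_Kd(A,B)$, and Lemma 2.1 applies.

2. For odd functions $f,p$ and a bridgeless graph with $k$ edges, Lemma 2.1 and Hölder's inequality give
$$\mathbb E\,|m_T(f\langle\mathbf A\rangle)-m_T(p\langle\mathbf A\rangle)|\le k\,\max_i|||(f-p)\langle A_i\rangle|||_k\ \max_{i,\ g\in\{f,p\}}|||g\langle A_i\rangle|||_k^{k-1}.\tag{2.1}$$
The mean singular value distribution of $A_i$ converges, with its moments, to a law with an exponential moment. Thus $f_K$ can be approximated by odd polynomials $p$ in $L^k$ of these laws. Finally, $m_T(p\langle\mathbf A\rangle)$ is a linear combination of moments of subdivisions of $T$.

3. For a $*$-polynomial $q$, we have $\mathrm{rk}\big(q(\mathbf A)-q([\mathbf A]_K)\big)\le C_q\sum_i\mathsf t_K(A_i)$. The matrices $q([\mathbf A]_K)$ are bounded and their bridgeless moments converge. Apply 2, then 1.

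All these approximations hold in $L^1(\mathbb P)$, which proves the last assertions. ∎

### 2.3. Independent invariant families

Let $\mathbf A^{(1)},\dots,\mathbf A^{(r)}$ be independent invariant families. Let $T$ be a bridgeless graph which uses each of them, and give colour $j$ to the edges labelled in $\mathbf A^{(j)}$. For a partition $\pi$ of the vertices, let $S_j^\pi$ be the subgraph of $T^\pi$ formed by the edges of colour $j$.

Let $\Gamma^\pi$ be the bipartite graph which joins each vertex of $T^\pi$ to the components of the $S_j^\pi$ containing it. Call $\pi$ *admissible* if $c(T^\pi)=c(T)$ and $\Gamma^\pi$ is a forest.

**Proposition 2.1.** *Suppose that $|\mathbb E\,\mathrm{Tr}_S(\mathbf A^{(j)})|\le\varepsilon_jN^{\mathfrak r(S)}$ for every quotient $S$ of the subgraph of colour $j$. For admissible $\pi$, the $S_j^\pi$ are bridgeless, and*
$$\mathbb E\,m_T=\sum_{\pi\ \mathrm{admissible}}\ \prod_{j=1}^r\mathbb E\,m^0_{S_j^\pi}(\mathbf A^{(j)})+O_T\Big(\frac{\varepsilon_1\cdots\varepsilon_r}{N}\Big).\tag{2.2}$$

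*Proof.* Write $(N)_v=N(N-1)\cdots(N-v+1)$. By independence and invariance,
$$\mathbb E\,\mathrm{Tr}_T=\sum_\pi(N)_{|\pi|}\prod_j\frac{\mathbb E\,\mathrm{Tr}^0_{S^\pi_j}}{(N)_{|V(S^\pi_j)|}}.$$
By (1.3) and the monotonicity of $\mathfrak r$, the term of $\pi$ is $O(\varepsilon_1\cdots\varepsilon_rN^\alpha)$, where
$$\alpha=\sum_{x}\mathfrak r(x)-|E(\Gamma^\pi)|.$$
The sum runs over the nodes of $\Gamma^\pi$, with $\mathfrak r(x)=1$ when $x$ is a vertex of $T^\pi$.

Let $d_x$ be the number of edges of $\Gamma^\pi$ at $x$ which lie on a cycle. Note that $d_x\neq1$. Suppose that $x$ is a coloured component with a bridge, and consider a leaf of its tree. As $T^\pi$ is bridgeless, some path joins this leaf to the rest of $x$ without using the bridge of the leaf. A shortest such path uses no edge of $x$. It therefore yields a cycle of $\Gamma^\pi$ through an edge joining $x$ to a vertex of the leaf.

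Consequently $x$ has at most $d_x$ leaves, and $\mathfrak r(x)\le\max(1,d_x/2)$ for every node. In particular, if $\Gamma^\pi$ is a forest, all coloured components are bridgeless.

Let $n_0$ be the number of nodes with $d_x=0$. Let $n_1$ be the number of two-edge-connected components of $\Gamma^\pi$ containing a cycle. The graph $\Gamma^\pi$ has $n_0+n_1-c(T^\pi)$ bridges and $\sum_xd_x/2$ other edges. Hence $\alpha\le c(T^\pi)-n_1$, which is at most $c(T)-1$ unless $\pi$ is admissible. For admissible $\pi$ we have $\alpha=c(T)$, and the term divided by $N^{c(T)}$ equals $(1+O(1/N))\prod_j\mathbb E\,m^0_{S_j^\pi}$. ∎

**Corollary 2.1.** *Independent invariant families which converge separately converge jointly, and the limits of their truncations satisfy (2.2) without error term. If each limit is deterministic, so is the joint limit.*

*Proof.* Apply Proposition 2.1 to the truncations, with $\varepsilon_j=O(1)$ by Theorem 2.1. An admissible partition does not merge components of $T$, so the factorization of the limiting moments is inherited. ∎

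The limit of (2.2) is the rule of traffic independence [Male], which corresponds to the $\mathcal P$-freeness of [Gab]. We say that the families are *asymptotically $\mathcal P$-free on bridgeless graphs*.

## 3. A general theorem for triangular arrays

### 3.1. Definitions and statement

An *array* consists of invariant random matrices $Y=Y_N$ and integers $n=n_N\to\infty$. For independent copies $Y_j$ of $Y$, let
$$W_t=\sum_{j\le nt}Y_j,\qquad U_t=(I+Y_{\lfloor nt\rfloor})\cdots(I+Y_1).$$
The *generator* of the array is $\mathcal L_NF=n\,\mathbb EF(Y)$.

**Definition 3.1.** For a sequence of positive linear functionals $\mathcal L_N$, put
$$w_N=\mathcal L_Ns+|\mathcal L_N\mathrm{tr}[\cdot]_1|,\qquad\tau(K)=\limsup_N\mathcal L_N\mathsf t_K .$$

- The sequence is *tight* if $\limsup w_N<\infty$ and $\tau(K)\to0$.
- It *converges* if $\tau(K)\to0$ and $\mathcal G_K(T)=\lim_N\mathcal L_N\,m_T([\cdot]_K)$ exists for all $K$ and all bridgeless $T$.
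- It *condenses* if moreover $\mathcal G_K(T)=0$ whenever $T$ is disconnected.

**Remark 3.1.** Since $s(Y)\le\|[Y]_K\|_2^2+\mathsf t_K(Y)$, a convergent generator is tight. By (1.1) and Lemma 2.1, $|m_T([Y]_K)|\le C\,s(Y)$ when $T$ has at least two edges, and $|\mathrm{tr}[Y]_K-\mathrm{tr}[Y]_1|\le C\,s(Y)$. So every subsequence of a tight generator has a convergent subsequence. The same inequalities show that, for a convergent generator, the following are equivalent:

- it condenses;
- each $\mathcal G_K$ vanishes on unions of two cycles;
- $\mathcal L_N\big(s^2+|\mathrm{tr}[\cdot]_1|^2\big)\to0$.

**Definition 3.2.** The matrix $Y$ is *balanced* if $Ye=Y^*e=0$ almost surely, or if its law is invariant under conjugation by signed permutation matrices.

Let $F(Y)$ be a bounded matrix function which commutes with unitary conjugation. Assume that $F(Y)$ and its adjoint annihilate $e$ whenever $Y$ and $Y^*$ do. If $Y$ is balanced, then $\mathbb EF(Y)$ is a multiple of $P$ or of $I$, so
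$$\|\mathbb EF(Y)\|\le2\,|\mathbb E\,\mathrm{tr}F(Y)|.\tag{3.1}$$

We say that a multiplicative process $U$ has *no infinite jumps* in the limit if
$$\lim_{K\to\infty}\ \limsup_{t\downarrow0}\ \frac1t\,\limsup_N\ \mathbb E\,s\big((U_t-I)/K\big)=0.\tag{3.2}$$
For a convergent process, this is a property of the limiting singular value distributions of $U_t-I$. It implies continuity at time $0$:
$$\lim_{t\downarrow0}\limsup_N\mathbb E\,s(U_t-I)=0.\tag{3.3}$$

**Theorem 3.1.** *For a balanced array, the following are equivalent:*

1. *the generator converges;*
2. *$W_t$ converges for every $t$;*
3. *$U_t$ converges for every $t$, and (3.2) holds.*

*The limits of $W$ and $U$ then depend only on $(\mathcal G_K)_K$. Either one is deterministic at all times if and only if the generator condenses. If $\|Y\|$ is uniformly bounded, (3.2) can be replaced by (3.3).*

In the proofs, $Y'=[Y]_L$, and $W',U'$ are built from the $Y_j'$. By (1.1),
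$$\mathbb E\,\mathrm{rk}(W_t-W'_t)\le t\,\mathcal L_N\mathsf t_L,\qquad\mathbb E\,\mathrm{rk}(U_t-U_t')\le t\,\mathcal L_N\mathsf t_L.\tag{3.4}$$
For a tight balanced array, (3.1) gives
$$\|\mathbb EY'\|+\|\mathbb EY'^*Y'\|+\|\mathbb EY'Y'^*\|\le C_L/n.\tag{3.5}$$

### 3.2. Sums

For bridgeless $S$, (1.3) shows that $n\,\mathbb E\,m_S^0(Y')$ converges when the generator does. Its limit is
$$\mathcal G_L^0(S)=\sum_{\pi:\ c(S^\pi)=c(S)}\mu(\pi)\,\mathcal G_L(S^\pi).$$

**Proposition 3.1.** *Suppose that the generator of a balanced array converges. Then $W_t$ converges and, for bridgeless $T$,*
$$\lim_N\mathbb E\,m_T(W'_t)=\sum_\rho t^{|\rho|}\sum_{\pi\ \mathrm{admissible}}\ \prod_{j\in\rho}\mathcal G^0_L(S_j^\pi),\tag{3.6}$$
*where $\rho$ runs over the partitions of the edges of $T$ into colours. Moreover,*
$$\mathcal G_K(T)=\lim_{t\downarrow0}\frac1t\lim_N\mathbb E\,m_T([W_t]_K).\tag{3.7}$$
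*The limit is deterministic at all times if and only if the generator condenses.*

*Proof.* Expand $m_T(W_t')$ by multilinearity, and group the edges which receive the same summand. A partition $\rho$ occurs $(\lfloor nt\rfloor)_{|\rho|}$ times.

Proposition 2.1 applies with $\varepsilon_j=C/n$. For a colour with one edge, this follows from the bound on $\|\mathbb EY'\|$. For the other colours it follows from Lemma 2.2, since $\mathbb E\varsigma^2\le C/n$ by (3.5). The total error is $O(1/N)$, whatever the size of $n$. This proves (3.6).

By (3.5), $\|\mathbb E\exp\hat Y'\|\le1+C/n$. Applying the Golden–Thompson inequality to one summand at a time, as in [AW], gives $\mathbb E\,\mathrm{Tr}\exp\hat W'_t\le2N\exp(Ct)$. So $W'_t$ converges by Lemma 2.3(2). Letting $L\to\infty$ in (3.4), $W_t$ converges by Lemma 2.3(1).

We turn to (3.7). Replacing $Y$ by $Y'$ changes both $\mathcal L_Nm_T([\cdot]_K)$ and $t^{-1}\mathbb E\,m_T([W_t]_K)$ by at most $C\,\mathcal L_N\mathsf t_L$, with $C$ independent of $L$. It is thus enough to prove, for fixed $L$ and $f=f_K$, that
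$$\lim_{t\downarrow0}\limsup_N\big|t^{-1}\mathbb E\,m_T(f\langle W_t'\rangle)-n\,\mathbb E\,m_T(f\langle Y'\rangle)\big|=0.\tag{3.8}$$
By (1.3), the term of degree one in (3.6) is $t\,\mathcal G_L(T)$. So (3.8) holds when $f$ is an odd polynomial.

Let $\nu_t$ be the limiting mean singular value distribution of $W_t'$. Taking cycles, the even moments of $t^{-1}x^2\nu_t(dx)$ converge, as $t\downarrow0$, to those of a finite measure $\sigma$ on $[0,2L]$. This $\sigma$ is the limit of $nx^2$ times the mean singular value distribution of $Y'$. Let $k$ be the number of edges of $T$. Whenever $g$ is odd and $|g|^k/x^2$ is continuous with polynomial growth, it follows that
$$\lim_{t\downarrow0}\lim_Nt^{-1}|||g\langle W'_t\rangle|||_k^k=\lim_Nn\,|||g\langle Y'\rangle|||_k^k=\int|g|^kx^{-2}\,d\sigma .$$
Since $f_K(x)=x$ near $0$, there is an odd polynomial $p$ with $|f_K-p|\le\varepsilon x^2$ on $[0,2L]$. Apply the last display to $g=f_K-p$ and, if $k\ge2$, to $g=f_K$ and $g=p$. By (2.1), replacing $f_K$ by $p$ in (3.8) costs $O(\varepsilon)$. This proves (3.8).

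If the generator condenses, only connected $S_j^\pi$ contribute to (3.6). Each colour then lies in one component of $T$, so (3.6) factorizes and the limit is deterministic. Conversely, if the limit is deterministic and $T$ is disconnected, then $\lim_N\mathbb E\,m_T([W_t]_K)=O(t^2)$ by (3.7) applied to the components. Thus $\mathcal G_K(T)=0$. ∎

### 3.3. Products

The moment problem for $U'_t$ may be indeterminate, as for a geometric Brownian motion. We compare products with sums instead.

**Proposition 3.2.** *A tight balanced array satisfies (3.2). Moreover, $W_t$ converges for all $t$ if and only if $U_t$ does. The two limits determine each other, and one is deterministic if and only if the other is.*

*Proof.* Fix $t$ and $L$. Suppose that $H_j$ depends only on $Y_1,\dots,Y_{j-1}$. Splitting $Y_j'$ into its mean and a martingale difference, and using (3.5), we get
$$\Big|\Big|\Big|\sum_{j\le k}Y_j'H_j\Big|\Big|\Big|_2^2\le\frac Cn\sum_{j\le k}|||H_j|||_2^2\qquad(k\le nt).\tag{3.9}$$
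Let $U'(k)=I+\sum_{j\le k}Y_j'U'(j-1)$ be the product of the first $k$ steps. By Gronwall's lemma, $|||U'(k)|||_2\le C$ and $|||U'(k)-U'(l)|||_2^2\le C|k-l|/n$. The same bounds hold for sums. With (3.4) and interlacing, this gives
$$\limsup_N\mathbb E\,s\big((U_u-I)/K\big)\le u\,\tau(L)+C_Lu/K^2\qquad(u\le t),$$
which proves (3.2).

Cut the first $Mb$ steps into $M$ blocks of length $b=\lfloor nt/M\rfloor$. Fewer than $M$ steps remain, and they are negligible by the above. Let $\Delta_iW$ and $\Delta_iU$ be the sum and the product over block $i$. They are independent for different $i$, and distributed as $W_{t/M}$ and $U_{t/M}$. We claim that
$$\lim_{M\to\infty}\limsup_N\mathbb E\Big[d\big(U_t,(I+\Delta_MW)\cdots(I+\Delta_1W)\big)+d\Big(W_t,\sum_i(\Delta_iU-I)\Big)\Big]=0.\tag{3.10}$$
Replacing $Y$ by $Y'$ changes each of the four matrices by a mean normalized rank at most $t\,\mathcal L_N\mathsf t_L$. So it suffices to treat $Y'$.

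Let $\kappa(j)$ be the number of steps in the blocks completed before step $j$, and define $V(k)=I+\sum_{j\le k}Y_j'V(\kappa(j))$. Then $V(Mb)$ is the product of the $I+\Delta_iW'$. By (3.9),
$$|||U'(k)-V(k)|||_2^2\le\frac CM+\frac Cn\sum_{j\le k}|||U'(\kappa(j))-V(\kappa(j))|||_2^2 .$$
By Gronwall's lemma the left side is $O(1/M)$.

Next, $\sum_i(\Delta_iU'-I-\Delta_iW')=\sum_jY_j'(H_j-I)$, where $H_j$ is the product of the earlier steps in the block of $j$. Since $|||H_j-I|||_2^2=O(1/M)$, (3.9) completes the proof of (3.10). The proposition now follows from Corollary 2.1 and Lemma 2.3. ∎

### 3.4. From the process to the generator

We must exclude that large increments cancel each other. In dimension one this is done with the logarithm of the characteristic function. Here we use the argument of a determinant.

**Lemma 3.1.** *For a balanced array, let $Z_t$ be either $W_t$ or $U_t-I$. Put $\varepsilon_N(t)=\mathbb E\,s(Z_t)^{1/2}$ and $t_n=\lfloor nt\rfloor/n$. There are a universal constant $C$ and constants $C_K$ depending only on $K$ such that*
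$$t_nw_N\le C\varepsilon_N(t)+Cw_N\int_0^t\varepsilon_N(u)\,du,\tag{3.11}$$
$$t_n\,\mathcal L_Ns(\cdot/K)\le6\,\mathbb E\,s(Z_t/K)+C_Kw_N\int_0^t\varepsilon_N(u)\,du.\tag{3.12}$$

*Proof.* We start with an elementary fact. Let $I-uB$ be invertible for $0\le u\le1$. The variation of $\arg\det(I-uB)$ over this interval is $\sum_i\mathrm{Arg}(1-\lambda_i)$, where the $\lambda_i$ are the eigenvalues of $B$. For all $\lambda$ we have $|\mathrm{Arg}(1-\lambda)+\mathrm{Im}\,\lambda|\le C|\lambda|^2$, and Schur's inequality gives $\sum|\lambda_i|^2\le\mathrm{Tr}B^*B$. Therefore:

$(\ast)$ this variation is at most $\pi\,\mathrm{rank}B$ in modulus, and it equals $-\mathrm{Im}\,\mathrm{Tr}B+O(\mathrm{Tr}B^*B)$.

*Step 1: test functions.* Let $a\in M_2(\mathbb C)$ satisfy $\mathrm{Im}\,a>0$. We identify $a$ with $a\otimes I$ and put $g=a^{-1}$. Constants may depend on $a$. Define
$$\Phi_a(Z)=N^{-1}\arg\det(I-g\hat Z),$$
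using the continuous determination with $\Phi_a(0)=0$. Apply $(\ast)$ to the passage from $0$ to $[Z]_1$, and then to the passage from $[Z]_1$ to $Z$. With (1.1), this gives
$$\Phi_a(Z)=-N^{-1}\mathrm{Im}\,\mathrm{Tr}\big(g\,\widehat{[Z]_1}\big)+O(s(Z)).\tag{3.13}$$
In particular, $|\Phi_a(Z)|\le Cs(Z)^{1/2}$. For the scalar $a=K(1+i)$,
$$\Phi_a(Z)=\mathrm{tr}\arctan\frac{|Z|^2}{2K^2}\in\Big[\tfrac13s(Z/K),\ 2s(Z/K)\Big].\tag{3.14}$$
For $g=-i\begin{pmatrix}2&\xi\\\bar\xi&2\end{pmatrix}$ with $\xi\in\{1,i\}$, the main term of (3.13) is $2\,\mathrm{Re}(\bar\xi\,\mathrm{tr}[Z]_1)$. Summing over these two choices and $a=1+i$, we obtain $w_N\le C\sum_a|\mathcal L_N\Phi_a|$. Both (3.11) and (3.12) will thus follow from
$$|\mathbb E\,\Phi_a(Z_t)-t_n\mathcal L_N\Phi_a|\le C_a\,w_N\int_0^t\varepsilon_N(u)\,du.\tag{3.15}$$

*Step 2: one step of the array.* A step sends $Z$ to $Z^+=Z+Y(I+\theta Z)$, with $\theta=0$ for sums and $\theta=1$ for products. Set
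$$G=(a-\hat Z)^{-1},\quad D=\mathrm{diag}(I,I+\theta Z),\quad\delta=DGD^*-g,\quad R=\hat Y(I-g\hat Y)^{-1}.$$
Then $\hat Z^+=\hat Z+D^*\hat YD$. Consider
$$\Delta(u,v)=\det\big(I-v(g+u\delta)\hat Y\big),\qquad(u,v)\in[0,1]^2.$$
For $u<1$ it does not vanish, because $\mathrm{Im}(g+u\delta)<0$ and $\hat Y$ is Hermitian. For $u=1$ it equals $\det(a-\hat Z-vD^*\hat YD)/\det(a-\hat Z)$, which is not zero either. Also $\Delta(u,0)=1$ and $\Delta(u,1)=\det(I-u\delta R)\,\Delta(0,1)$. Following the argument of $\Delta$ around the square and using $(\ast)$, we get
$$\Phi_a(Z^+)-\Phi_a(Z)-\Phi_a(Y)=-N^{-1}\mathrm{Im}\,\mathrm{Tr}(\delta R)+O(\|\delta R\|_2^2).\tag{3.16}$$

*Step 3: bounds on $\delta$ and $R$.* The resolvent identity and (1.1) give $\|G-g\|_2^2\le Cs(Z)$. Furthermore,
$$\hat ZG=a(G-g),\qquad G\hat Z=(G-g)a,\qquad\hat ZG\hat Z=a(G-g)a-\hat Z .$$
The blocks $ZG_{21}$, $ZG_{22}$, $G_{12}Z^*$, $G_{22}Z^*$ and $ZG_{22}Z^*$ can be read off these identities. The last one is an upper left block, where $\hat Z$ vanishes. So all of them are linear in the blocks of $G-g$, and $\|\delta\|_2^2\le Cs(Z)$, however large $Z$ is.

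Similarly,
$$R=a\big((a-\hat Y)^{-1}-g\big)a=\hat Y+\hat Y(a-\hat Y)^{-1}\hat Y .$$
The first expression shows that $R$ is bounded, that $\|R\|_2^2\le Cs(Y)$, and that replacing $Y$ by $[Y]_1$ changes $R$ by a normalized rank at most $2s(Y)$. The second expression, applied to $[Y]_1$, then gives $\|R-\widehat{[Y]_1}\|_1\le Cs(Y)$. By (3.1), applied to each block,
$$\|\mathbb ER\|+\|\mathbb ERR^*\|\le Cw_N/n .$$

Take the expectation of (3.16) over $Y$, which is independent of $Z$. The result is at most $C(\|\delta\|_1+\|\delta\|_2^2)\,w_N/n\le Cs(Z)^{1/2}w_N/n$ in modulus. Summing over the steps gives (3.15). ∎

*Proof of Theorem 3.1.* Assertion 1 implies 2 and 3 by Propositions 3.1 and 3.2. We show that each of 2 and 3 implies tightness of the generator.

Suppose only that $W_u$ is tight for every $u$. Apply (3.11) to the array $Y/K$, with $t=1$. For each $u$, $\limsup_N\varepsilon_N(u)\to0$ as $K\to\infty$. By Fatou's lemma and dominated convergence, the last term of (3.11) can be absorbed on the left when $K$ is large. Hence the quantity $\limsup_Nw_N$ of the array $Y/K$ tends to $0$ as $K\to\infty$. By (1.1), $\tau(K)\to0$ and the original $w_N$ is bounded.

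Suppose now that (3.3) holds. By Fatou's lemma, $\limsup_Nt^{-1}\int_0^t\varepsilon_N\to0$ as $t\downarrow0$. So (3.11), with $t$ small, shows that $w_N$ is bounded. If $\|Y\|$ is uniformly bounded, this is tightness. In general, divide (3.12) by $t$, and let $N\to\infty$ and then $t\downarrow0$. Under (3.2), this gives $\tau(K)\to0$.

So 3 implies 2, by Proposition 3.2. Finally, under 2, every subsequence of the generator has a convergent subsequence by Remark 3.1. Its limit is prescribed by (3.7), so 1 holds. The remaining assertions are contained in Propositions 3.1 and 3.2. ∎

## 4. Convergence of Lévy processes

For a Lévy process $X^N$, let $Z_t=X^N_t-X^N_0$. Its *generator* is
$$\mathcal L_NF=\lim_{t\downarrow0}t^{-1}\,\mathbb EF(Z_t).$$
This limit exists if $F$ is bounded, continuous, $C^2$ near $0$, and vanishes at $0$. It is given in terms of the characteristic triplet by the Lévy–Khintchine formula [Sato, Theorem 31.5 and Corollary 8.9] or by Hunt's formula [Liao, Theorem 1.1]. The functions in Definition 3.1 are of this kind, since $[Y]_K=Y$ near $0$.

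Call $X^N$ *balanced* if $Z_te=Z_t^*e=0$ for all $t$, or if it is invariant under signed permutations. This covers orthogonally and unitarily invariant processes, and random walks on the symmetric group.

**Theorem 4.1.** *For invariant additive Lévy processes $X^N$ in $M_N(\mathbb C)$, the following are equivalent:*

1. *$X_t^N$ converges in truncated distribution for every $t$;*
2. *the generators of the processes $PX^NP$ converge.*

*If the $X^N$ are balanced, their own generators can be used in 2. When these conditions hold, the family $(X^N_t)_{t\ge0}$ converges jointly, and its increments are asymptotically $\mathcal P$-free on bridgeless graphs. The limit depends only on $(\mathcal G_K)_K$. It is deterministic if and only if the generator condenses.*

**Theorem 4.2.** *Let $X^N$ be invariant multiplicative Lévy processes in $GL_N(\mathbb C)$. Let $n_N\to\infty$ be any sequence of integers with $n_N/N\to0$. The following are equivalent:*

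1. *$X_t^N$ converges in truncated distribution for every $t$, and $X^N$ satisfies (3.2);*
2. *the functionals $F\mapsto n_N\,\mathbb EF(Z_{1/n_N})$ converge, and*
$$\sup_{u\le1/n_N}\mathbb E\,d(Z_u,0)\to0.\tag{4.1}$$

*If the $X^N$ are balanced, these are also equivalent to:*

3. *the generators of the $X^N$ converge.*

*The last three conclusions of Theorem 4.1 then hold, for the functionals in 2 or 3. For unitary processes, (3.2) can be replaced by (3.3), and the condition $\tau(K)\to0$ is automatic.*

*Proof of Theorems 4.1 and 4.2.* Let $n=n_N\to\infty$ be any sequence satisfying (4.1), and let $t_n=\lfloor nt\rfloor/n$. In the additive case, $\mathbb E\,d(X_t,X_{t_n})\to0$. In the multiplicative case, write $X_t=VX_{t_n}$, so that
$$X_t-X_{t_n}=(V-I)X_{t_n}=(I-V^{-1})X_t.$$
By (1.2), $\mathbb E\,d(X_t,X_{t_n})\to0$ as soon as one of the two sequences is tight. In both cases, $X_t$ therefore converges if and only if the sum or product of the array $Y=Z_{1/n}$ does, and the limits agree.

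*Balanced processes.* Choose $n_N$ so large that (4.1) holds and that $n_N\mathbb EF(Z_{1/n_N})-\mathcal L_NF\to0$ for the countably many functions $F$ in Definition 3.1. Then apply Theorem 3.1.

*Additive processes.* The process $PX^NP$ is a balanced Lévy process, and $d(X_t,PX_tP)\le2/N$.

*Multiplicative processes.* We first check that assertion 1 implies (4.1). For $u\le\delta$, the matrix $X_u$ has the law of $X_{t+u}X_t^{-1}$. Apply (1.2) and average over $t\in[0,\delta]$ to get
$$\mathbb E\,d(X_u,I)\le\frac6\delta\int_0^{2\delta}\mathbb E\,d(X_t,I)\,dt .$$
By (3.3) and Fatou's lemma, the upper limit in $N$ of the right side tends to $0$ with $\delta$.

Under (4.1), consider the balanced array $Y=PZ_{1/n}P$. Each step is changed by a matrix of rank at most $2$. So the product is changed by $O(n/N)$ for $d$, and the generator by $O(n/N)$ on functions which are Lipschitz for $d$. Theorem 3.1 gives the equivalence of 1 and 2. For unitary processes, $\|Y\|\le2$.

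In all cases, increments over disjoint intervals are independent, invariant and convergent. The values of the process are polynomials in them. Corollary 2.1 and Lemma 2.3(3) give the joint convergence and the freeness. ∎

**Remark 4.1.** For unbalanced multiplicative processes, the generator does not determine the limit. Let $v$ be uniform on the real unit sphere of $e^\perp$, and put $w=v\cos\alpha+e\sin\alpha$. Multiply by independent reflections $I-2ww^*$ at rate $N$. We have
$$\mathrm{Tr}_T(ww^*)=\prod_{x\in V(T)}\sum_iw_i^{\deg x},$$
and $\max_i|w_i|\to0$ in probability. For bridgeless $T$, the limit of $N\,\mathbb E\,m_T(ww^*)$ is therefore $1$ on cycles and $0$ otherwise. So the generator converges, and its limit does not depend on $\alpha$. Yet $\mathbb E\,\mathrm{tr}X_t\to\exp(-2t\cos^2\alpha)$. Alternating between two values of $\alpha$ destroys convergence.

Compression by $P$ does not help. For $\alpha=\pi/3$, the compressed jumps are those of the process which is multiplied by $I-\frac12vv^*$. That process satisfies $\mathbb E\|X_t\|_2^2\to\exp(-3t/4)$, whereas the first one is unitary.

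## 5. The limiting spectrum and some examples

### 5.1. A Lévy–Khintchine equation

Consider a balanced array whose generator converges and condenses, and let $\Pi_N=n\,\mathrm{Law}(Y)$. By Section 4, this covers the Lévy processes with a deterministic limit. For a balanced compound Poisson process one can take its Lévy measure as $\Pi_N$, since adding an atom at $0$ changes nothing below.

Fix $t$, and let $(Y^a)$ be a Poisson point process with intensity $t\Pi_N$. Given an unknown random variable $\omega$, let $\Omega^a$ be independent diagonal matrices of size $N-1$, whose entries are independent copies of $\omega$. We write matrices in blocks along $\{1\}$ and $\bullet=\{2,\dots,N\}$.

**Theorem 5.1.**

1. *Suppose that $Y$ is Hermitian and $\mathrm{Im}\,z>0$. The equation*
$$\omega\overset{\mathrm{law}}=z-\sum_a\Big(Y^a_{11}+Y^a_{1\bullet}(\Omega^a-Y^a_{\bullet\bullet})^{-1}Y^a_{\bullet1}\Big)\tag{5.1}$$
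*has a solution $\omega_N$ in the upper half-plane, unique in law. Moreover, $\mathrm{tr}(z-W_t)^{-1}$ converges in probability to $\lim_N\mathbb E[1/\omega_N]$.*

2. *Suppose that $V=I+Y$ is a contraction and $|z|<1$. The equation*
$$\omega\overset{\mathrm{law}}=z\prod_a\Big(V^a_{11}+V^a_{1\bullet}\Omega^a(I-V^a_{\bullet\bullet}\Omega^a)^{-1}V^a_{\bullet1}\Big)\tag{5.2}$$
*has a solution $\omega_N$ in the open unit disc, unique in law. Moreover, $\mathrm{tr}(I-zU_t)^{-1}$ converges in probability to $\lim_N\mathbb E[1/(1-\omega_N)]$.*

*Proof.* *Dilution.* For a multiple $M$ of $N$, let $\tilde Y$ be the matrix $Y\oplus0$ of size $M$, conjugated by a uniform permutation. Let $\tilde n=nM/N$. This array is balanced. Its generator agrees with the original one on $\mathsf t_K$, and is multiplied by $(N/M)^{c(T)-1}$ on $m_T([\cdot]_K)$. By condensation and Theorem 3.1, it has the same limits as the original array, for any choice of $M=M_N$.

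It is thus enough to prove existence and uniqueness, and to show that for fixed $N$ and $M\to\infty$,
$$\mathbb E\,(z-\tilde W_t)^{-1}_{11}\to\mathbb E\frac1{\omega_N},\qquad\text{respectively}\qquad\mathbb E\,(I-z\tilde U_t)^{-1}_{11}\to\mathbb E\frac1{1-\omega_N}.\tag{5.3}$$

Each of the $\lfloor t\tilde n\rfloor$ steps occupies a uniform $N$-tuple of sites. For every $r$, the neighbourhood of depth $r$ of site $1$ therefore converges in total variation to that of the root $o$ in the following tree. Each vertex has a Poisson number, with mean $tn$, of child hyperedges. Each hyperedge consists of this vertex, in position $1$, and of $N-1$ new vertices. It carries an independent copy of $Y$ and an independent uniform time, which records the order of the steps.

*Proof of 1.* Let $H$ be the formal sum of the matrices on the tree, and let $\eta=\mathrm{Im}\,z$. Call a vertex *good* if the norms of the matrices on its child hyperedges have sum at most $L$. Choose $L$ so that $\mathbb E[\text{number of children};\ \text{not good}]<1$.

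Let layer $j$ consist of the vertices with exactly $j$ good strict ancestors. By subcriticality, all layers are almost surely finite. In these layers $H$ is block tridiagonal, and its off-diagonal blocks have norm at most $L$.

Let $\Lambda$ be any finite matrix with $\mathrm{Im}\,\Lambda\ge\eta$ whose rows in layers $0,\dots,J$ are those of $z-H$. Put $\psi=\Lambda^{-1}\delta_o$, so that $\|\psi\|\le1/\eta$. Let $H_j$ be the compression of $H$ to layers $0,\dots,j$. Restricting $\Lambda\psi=\delta_o$ to these layers gives
$$|\psi(o)-(z-H_j)^{-1}_{oo}|\le L\,\|\psi_{j+1}\|/\eta\qquad(j<J),$$
where $\psi_{j+1}$ is the restriction of $\psi$ to layer $j+1$. For two such matrices, some $j<J$ satisfies $\|\psi_{j+1}\|^2+\|\psi'_{j+1}\|^2\le2/(J\eta^2)$. Hence
$$|\psi(o)-\psi'(o)|\le\frac{2L}{\eta^2\sqrt J}.\tag{5.4}$$

By the Schur complement formula, $r$ iterations of (5.1) produce $1/(\Lambda^{-1})_{oo}$. Here $\Lambda$ is $z-H$ for the tree cut at depth $r$, with $z$ replaced by the initial values at depth $r$. By (5.4), $(\Lambda^{-1})_{oo}$ has an almost sure limit as $r\to\infty$, which does not depend on initial values with imaginary part at least $\eta$. Every solution has $\mathrm{Im}\,\omega\ge\eta$, so uniqueness follows.

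The iterates are bounded by $|z|+\sum_a(\|Y^a\|+\|Y^a\|^2/\eta)$. So they converge, and their limit solves (5.1). Finally, (5.4) applied to $\Lambda=z-\tilde W_t$ gives (5.3).

*Proof of 2.* Denote a factor of (5.2) by $\vartheta$. There is a vector $x$ with $V(1,\Omega x)=(\vartheta,x)$. Since $V$ and $\Omega$ are contractions, $|\vartheta|\le1$. So every solution satisfies $|\omega|\le|z|$.

Iterate (5.2) $r$ times from initial values $z\xi_v$ with $|\xi_v|\le1$. The result is holomorphic in $z$, bounded by $1$, and independent of the $\xi_v$ modulo $z^{r+1}$. By Schwarz's lemma, two choices differ by at most $2|z|^{r+1}$. This gives existence and uniqueness, and defines a function $\omega_v(z)$ at each vertex $v$.

The entry $(\tilde U_t^k)_{11}$ is a sum over paths which run $k$ times through the steps in their order. In the tree, such a path reaches depth $r$ only along a chain of $r$ hyperedges whose times form at most $k$ increasing runs. The expected number of these chains is at most $(ktnN)^r/r!$. So $(\tilde U_t^k)_{11}$, which is bounded by $1$, converges in law to the corresponding sum over closed paths in the tree.

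Give a path the weight $z$ for each run through the steps. A path which leaves $v$ through a child hyperedge can only come back through it. The total weight of one passage of $v$ through this hyperedge is therefore
$$V_{11}+\sum_{m\ge0}V_{1\bullet}\Omega(V_{\bullet\bullet}\Omega)^mV_{\bullet1},$$
where $\Omega$ contains the weights of one complete turn at the other vertices of the hyperedge. The weight of a complete turn at $v$ is $z$ times the product of these passages. By the recursion, it is the Taylor series of $\omega_v$. Closed paths at $o$ are sequences of turns, so their generating series is $1/(1-\omega_o)$. This proves (5.3). ∎

**Remark 5.1.** For diagonal jumps, (5.1) says that $z-\omega$ is an ordinary compound Poisson variable. For jumps $y(E_{ij}+E_{ji})$ with $y$ symmetric, it becomes $\omega=z-\sum_ay_a^2/\omega_a$, an equation of the type found in [BL, BCC, Jung]. For random transpositions, (5.2) becomes $\omega=z\prod_a\omega_a$.

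### 5.2. Unitarily and orthogonally invariant processes

Let $X^N$ be additive Lévy processes which are Hermitian and unitarily invariant, or real symmetric and orthogonally invariant. Let $\bar\mu_{N,t}$ be the mean eigenvalue distribution of $X_t^N$. Define
$$b_N=\lim_{t\downarrow0}\frac1t\int\frac{x}{1+x^2}\,\bar\mu_{N,t}(dx),\qquad\sigma_N=\lim_{t\downarrow0}\frac1t\,\frac{x^2}{1+x^2}\,\bar\mu_{N,t}(dx),$$
the second limit being weak.

**Theorem 5.2.** *The following are equivalent:*

1. *for every $t$, the empirical eigenvalue distribution of $X_t^N$ converges in probability to a non-random probability measure $\mu_t$;*
2. *$b_N\to b$ for some real $b$, $\sigma_N\to\sigma$ weakly for some finite measure $\sigma$, and $\mathcal L_N(s^2+|\mathrm{tr}[\cdot]_1|^2)\to0$.*

*In that case, $\mu_t$ is the freely infinitely divisible law with Lévy pair $(tb,t\sigma)$.*

*Proof.* For $f\in C_c^\infty(\mathbb R)$ with $f(0)=0$, we have $\mathcal L_N\mathrm{tr}f=\ell_{b_N,\sigma_N}(f)$, where
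$$\ell_{b,\sigma}(f)=bf'(0)+\int\Big(f(x)-\frac{xf'(0)}{1+x^2}\Big)\frac{1+x^2}{x^2}\,\sigma(dx).$$
The generator is tight if and only if $(b_N,\sigma_N)$ is relatively compact. This holds under 2. It also holds under 1, since the proof of Theorem 3.1 used only the tightness of the sums.

Every subsequence thus has a further subsequence along which the generator converges and $(b_N,\sigma_N)\to(b',\sigma')$. Along it the generator condenses. Under 2 this is Remark 3.1. Under 1 it follows from the same remark and from (3.7), applied to unions of two cycles. By Theorem 4.1, deterministic limits $\mu_t$ exist along this subsequence.

Asymptotic freeness [Voi, CS] and truncation give $\mu_t=\mu_{t/k}^{\boxplus k}$ for every $k$. By [BP, Theorem 3.4], $\mu_t$ is freely infinitely divisible, and its pair $(b'',\sigma'')$ satisfies $k\int f\,d\mu_{t/k}\to\ell_{b'',\sigma''}(f)$.

By (3.7) applied to cycles, $\ell_{b'',\sigma''}=t\,\ell_{b',\sigma'}$ on all the powers $f_K^m$, $m\ge1$. Letting $K\to\infty$, the powers $m\ge2$ identify $\sigma''=t\sigma'$, and $m=1$ identifies $b''=tb'$. The pair $(b',\sigma')$ and the family $(\mu_t)$ therefore determine each other. Under either assertion, all subsequences have the same limits. ∎

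## 6. Conclusion

Theorems 4.1 and 4.2 characterize the convergence of all invariant additive Lévy processes, and that of all invariant unitary ones toward limits which are continuous at time $0$. In $GL_N(\mathbb C)$ they characterize convergence toward limits without infinite jumps. We leave three questions open.

1. What replaces Theorem 4.2 when a limit in $GL_N(\mathbb C)$ is continuous at time $0$ but violates (3.2)? The truncated generator does not see jumps which escape to infinity.
2. In the additive case, does convergence at one positive time imply convergence of the generator, as it does in dimension one? Our proof uses small times.
3. Which families $(\mathcal G_K)_K$ arise from matrices? Gabriel asks in [Gab, Section 9] for a description of $\mathcal P$-Lévy processes by positivity, and we do not provide one.
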